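\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\Ktop}{\mathrm K^{\mathrm{top}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
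\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}

\title[Mixed Hodge numbers in arbitrary dimension]{$K$-trivial subvarieties and the mixed Hodge numbers of singular Fourier--Mukai partners in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that connected complex projective Fourier--Mukai partners containing no $K$-trivial surface have isomorphic mixed Hodge structures in every degree, with no restriction on dimension or singularities. When the canonical or anticanonical class is big, we allow $K$-trivial subvarieties of any dimension. We then prove equality of mixed Hodge numbers for isolated canonical hypersurface singularities in every dimension, and for terminal rational homology manifolds up to dimension six.

We also prove the equality for all normal threefolds, apart from Gorenstein threefolds with numerically trivial canonical class and a curve of non-rational singularities. For these, one parameter remains undetermined.
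\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Two projective varieties are Fourier--Mukai partners if their enhanced categories of perfect complexes are equivalent. A conjecture attributed to Kontsevich predicts that smooth complex partners have the same Hodge numbers. This is known for threefolds \cite{PS11}, fourfolds \cite{Abu17,Ant26}, and fivefolds with trivial canonical bundle \cite{Abu26a}. In arbitrary dimension it holds for varieties of general type \cite{Kaw02}, and for the numbers $h^{0,1}$ and $h^{0,2}$ \cite{PS11,Abu26b}.

Konovalov \cite[Question~6.7]{Kon26} asked the same question for the mixed Hodge numbers
\[
h_k^{a,b}(X):=\dim_\bbC\Gr_F^a\Gr^W_{a+b}H^k(X,\bbC)
\]
of singular varieties. In \cite[Theorem~1.1]{Kon26} he answered it for three classes of projective partners: normal surfaces, threefolds with rational singularities and equal irregularity, and rational homology fourfolds with equal $h^{0,1}_1$ and $h^{0,2}_2$. His proofs solve systems of linear equations, which become underdetermined as the dimension grows or the singularities worsen.

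Our first result restricts neither. A subvariety of a Gorenstein variety is called \emph{$K$-trivial} if the canonical class has degree zero on every curve in it. Definition~\ref{defKtrivial} extends this notion to all varieties by means of the dualizing complex.

\begin{theorem}\label{thmA}
Let $X$ and $Y$ be connected projective complex Fourier--Mukai partners, neither of which contains a $K$-trivial surface. Then there are isomorphisms of mixed Hodge structures
\[
H^k(X,\bbQ)\simeq H^k(Y,\bbQ)\qquad\text{for every }k.
\]
The same holds, without the hypothesis on surfaces, if the kernel of the equivalence is supported on $X\times_BY$ for morphisms $X\to B\leftarrow Y$ with fibers of dimension at most one.
\end{theorem}

The varieties here may be non-normal, reducible, and of mixed dimension. The theorem applies to the equivalences attached to flops with one-dimensional fibers and to flat genus one fibrations. It also applies to any two partner surfaces with no $K$-trivial component.

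For milder singularities we can allow $K$-trivial subvarieties of any dimension, provided that they do not fiber the variety. A \emph{Calabi--Yau fibration} on a normal variety is a projective morphism with connected $K$-trivial fibers, defined on a dense open subset of the Gorenstein locus.

\begin{theorem}\label{thmB}
Let $X$ and $Y$ be connected normal projective complex Fourier--Mukai partners. Assume that $X$ has no Calabi--Yau fibration of positive relative dimension, as is the case when $K_X$ or $-K_X$ is big. Then $h_k^{a,b}(X)=h_k^{a,b}(Y)$ for all $k,a,b$ in each of the following cases:
\begin{enumerate}
\item $X$ and $Y$ have isolated canonical hypersurface singularities, and arbitrary dimension.
\item $X$ and $Y$ are rational homology manifolds with terminal singularities, of dimension at most six.
\end{enumerate}
\end{theorem}

Case (2) includes fivefolds and sixfolds of general type with terminal quotient singularities. In dimension three we can allow both Calabi--Yau fibrations and nearly arbitrary normal singularities.

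\begin{theorem}\label{thmC}
Let $X$ and $Y$ be connected normal projective complex threefolds which are Fourier--Mukai partners. Their mixed Hodge numbers agree, except possibly when both are Gorenstein, both have numerically trivial canonical class, and both have a curve of non-rational singularities. In that case, the only numbers which can differ are $h_3^{2,1}=h_3^{1,2}$ and $h_5^{3,2}=h_5^{2,3}$, and the sum $h_3^{2,1}+h_5^{3,2}$ is the same.
\end{theorem}

We do not know whether the exception is necessary. Nor do we settle the question for all projective varieties, which would include the smooth conjecture.

\medskip

Theorem~\ref{thmA} is proved by showing that, after twisting by line bundles, the degree-preserving part of the transform on homology is invertible. For smooth varieties, Orlov \cite{Orl05} conjectured such a statement for Chow motives, and proved it when the support of the kernel has dimension $\dim X$. Ma--Tu--Yang \cite{MTY26} proved it for smooth surfaces and disproved it in higher dimensions. Our argument rests on the fact that a bivariant class of top degree is determined by its values at points. This gives quadratic relations between the components of the transform, with no use of Poincar\'e duality.

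Theorem~\ref{thmB} follows Kawamata's comparison of canonical classes along the support of the kernel \cite{Kaw02}. That comparison gives an equality of stringy invariants in the sense of Batyrev \cite{Bat98}, from which we remove the contributions of the singularities. In case (1) this uses a theorem of Hua--Keller \cite{HK24}.

Theorem~\ref{thmC} uses the invariants of \cite{Kon26}, refined by the weight filtration. It also uses singular versions of two ideas of Abuaf: the trace argument of \cite{Abu17} and the Hermitian forms of \cite{Abu26a}. The main difficulty is to recover the irregularity of a resolution, which can exceed $h^1(X,\cO_X)$.

\subsubsection*{Structure of the paper}

Section~2 describes the support of a kernel and its action on homology. Sections~3, 4 and~5 prove Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}, respectively.

\subsubsection*{Conventions}

Varieties are reduced and defined over $\bbC$, and points are closed. Homology and cohomology have rational coefficients unless otherwise stated. Functors between categories of complexes are derived, and $\Coh(X)$ is the bounded derived category of coherent sheaves. We refer to \cite{Del} for mixed Hodge theory and to \cite{dCM05} for the Hodge--Lefschetz theorems on intersection cohomology.

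Throughout, $X$ and $Y$ are connected projective varieties and $\Phi:\Perf(X)\to\Perf(Y)$ is a $\bbC$-linear equivalence of enhanced categories.

\section{Recollections}

In the first subsection, we show that chains in the support of the kernel sweep out $K$-trivial subvarieties. In the second, we recall the action of $\Phi$ on topological K-theory and express it by bivariant classes. This shows in particular that it respects weights.

\subsection{Kernels and their supports}

The equivalence $\Phi$ extends to quasi-coherent complexes and identifies $\Coh(X)$ with $\Coh(Y)$ \cite[Proposition~2.1]{Kon26}. It has a kernel $P\in\Coh(X\times Y)$ \cite{BNP17}. For perfect complexes $E$ and $G$, duality gives $\Hom(E,G)^*\simeq\Hom(G,E\otimes\omega_X^\bullet)$. Thus tensoring with the dualizing complex is intrinsic to the category, and
\begin{equation}\label{eqserre}
P\otimes\mathrm{pr}_X^*\,\omega_X^\bullet\simeq P\otimes\mathrm{pr}_Y^*\,\omega_Y^\bullet.
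\end{equation}

Let $A$ be a bounded above complex with coherent cohomology on a smooth connected projective curve $C$, nonzero at the generic point. Write $t(A)$ for the torsion-free quotient of its highest cohomology sheaf of positive rank. The K\"unneth sequence splits over the local rings of $C$, so
\begin{equation}\label{eqtop}
t(A\otimes B)\simeq t(A)\otimes t(B).
\end{equation}

\begin{defi}\label{defKtrivial}
For a morphism $\nu:C\to X$, let $\mu(\nu)$ be the slope of the vector bundle $t(\nu^*\omega_X^\bullet)$. A closed subset of $X$ is \emph{$K$-trivial} if $\mu(\nu)=0$ whenever $\nu(C)$ lies in it.
\end{defi}

If $X$ is Gorenstein along $\nu(C)$, then $\mu(\nu)=\deg\nu^*\omega_X$. In general, $\mu$ vanishes on constant maps, and passing to a finite cover of $C$ multiplies it by the degree.

Put $\Gamma=\Supp P$, with projections $p:\Gamma\to X$ and $q:\Gamma\to Y$. We regard $\Gamma$ as a symmetric relation on $X\sqcup Y$, and write $\Gamma^m$ for its $m$-fold composite. Thus $\Gamma^m(z)$ is the closed set of endpoints of chains of length $m$ starting at $z$.

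\begin{lemma}\label{lemsupport}
\begin{enumerate}
\item We have $\Gamma(x)=\Supp\Phi(\cO_x)$ and $\Gamma(y)=\Supp\Phi^{-1}(\cO_y)$. These sets are nonempty and connected.
\item If $(x,y)\in\Gamma$, then $X$ is Gorenstein of dimension $n$ at $x$ if and only if $Y$ is so at $y$.
\item For every $\nu:C\to\Gamma$ we have $\mu(p\nu)=\mu(q\nu)$.
\item Each $\Gamma^m(z)$ is connected, $K$-trivial, and contained in $\Gamma^{m+2}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first equality is Nakayama's lemma. A point $z$ lies in the support of a bounded coherent complex $G$ if and only if $\Ext^*(G,\cO_z)\ne0$, and if and only if $\Ext^*(\cO_z,G)\ne0$. The second equality therefore follows from
\[
\Ext^*(\Phi(\cO_x),\cO_y)\simeq\Ext^*(\cO_x,\Phi^{-1}(\cO_y)).
\]
Both $\Phi(\cO_x)$ and $\Phi^{-1}(\cO_y)$ have endomorphism ring $\bbC$, so their supports are nonempty and connected.

(2) Take derived fibers of \eqref{eqserre} at $(x,y)$. The Poincar\'e series of the fiber of $P$ is a nonzero Laurent series, so it cancels. Hence the fibers of the two dualizing complexes have the same Poincar\'e series. Being Gorenstein of dimension $n$ means that this fiber is $\bbC[n]$.

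(3) Pull back \eqref{eqserre} to $C$, apply \eqref{eqtop}, and compare slopes.

(4) The inclusion follows from (1). The projective scheme of chains of length $m$ starting at $z$ is connected, again by (1), and it surjects onto $\Gamma^m(z)$. A curve in $\Gamma^m(z)$ lifts to this scheme after a finite cover. Applying (3) $m$ times shows that $\mu$ takes the same value on the cover as on the constant map to $z$, namely zero.
\end{proof}

\subsection{Topological K-theory and transfers}

Let $Z\subset X\times X'$ be a closed subset, with $X'$ projective, and let $p:Z\to X$ be the projection. A \emph{transfer of degree $k$ supported on $Z$} is an element of the Fulton--MacPherson group \cite{FM81}
\[
H^{-k}(Z\to X)=\Hom_{D(X^{\mathrm{an}})}(p_*\bbQ_Z[k],\bbQ_X).
\]
For an embedding $X'\subset\bbP^N$, this group is $H_Z^{2N-k}(X\times\bbP^N)$. For every closed $A\subset X$, a transfer induces maps
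\begin{equation}\label{eqaction}
H_i(A)\longrightarrow H_{i+k}(Z(A)),
\end{equation}
where $Z(A)\subset X'$ is the image of $p^{-1}(A)$. These maps commute with enlarging $A$ or $Z$. Transfers compose by bivariant pullback, product and pushforward. The composite is supported on the composite relation and induces the composite of the maps \eqref{eqaction}.

For $\epsilon\in\{0,1\}$ put
\[
\wt H^\epsilon(X):=\bigoplus_iH^{2i+\epsilon}(X)(i),
\]
and let $a\mapsto a^\vee$ act by $(-1)^i$ on the $i$-th summand. Chern characters identify the rational homotopy groups of $\Ktop(\Perf(X))$ with $\wt H^\epsilon(X)$, and those of $\Ktop(\Coh(X))$ with even and odd homology. These identifications respect supports, cap products and proper pushforward. They send the class of a coherent complex to its Baum--Fulton--MacPherson class, and the $\Hom$ pairing between $\Perf(X)$ and $\Coh(X)$ to $\langle a^\vee,u\rangle$. See \cite{Bla16,HLP20} and \cite[Theorem~7.2 and its proof]{Kon26}; the pairing in odd degree reduces to the even one on the product with an elliptic curve. In particular, the index pairing is
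\[
\chi(a,b)=\langle a^\vee\smile b,\td_*(X)\rangle.
\]
We denote the isomorphisms induced by $\Phi$ by $\Phi^H:\wt H^\epsilon(X)\to\wt H^\epsilon(Y)$ and $\Phi_*:H_*(X)\to H_*(Y)$.

\begin{prop}\label{proptransfer}
\begin{enumerate}
\item We have $\Phi_*=\sum_j\phi_{2j}$, where $\phi_{2j}$ is induced by a transfer of degree $2j$ supported on $\Gamma$. Each $\phi_{2j}:H_k(X)\to H_{k+2j}(Y)(-j)$ is a morphism of mixed Hodge structures. On $H_0$, the map $\phi_0$ is multiplication by $\chi(Y,\Phi(\cO_x))$, for any $x\in X$.
\item $\Phi^H$ is an isomorphism of mixed Hodge structures preserving $\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an embedding $i:Y\to\bbP^N$ and put $Q=(\id\times i)_*P$. Its restriction to $\{x\}\times\bbP^N$ is the bounded complex $i_*\Phi(\cO_x)$ on a smooth variety. All derived fibers of $Q$ are therefore bounded, so $Q$ is perfect.

The functor $i_*\Phi$ is the composite of pullback to $X\times\bbP^N$, tensoring with $Q$, and pushforward to $\bbP^N$. Keeping track of supports, we obtain
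\[
\Phi_*(u)=q_*\Bigl(\bigl(\ch_\Gamma(Q)\smile\td(\bbP^N)\bigr)\cap\bigl(u\times[\bbP^N]\bigr)\Bigr),
\]
where $\ch_\Gamma(Q)\in H^*_\Gamma(X\times\bbP^N)$ is the Chern character with supports. The homogeneous components of $\ch_\Gamma(Q)\smile\td(\bbP^N)$ are the required transfers. The formula on $H_0$ is Riemann--Roch for $\Phi(\cO_x)$.

Homotopy K-theory is represented over any variety by the motivic spectrum $KGL$ \cite{Cis13}, and the Chern character splits $KGL_\bbQ$ as $\bigoplus_j\bbQ(j)[2j]$ \cite[Section~14]{CD19}. Hence the components of $\ch_\Gamma(Q)$ are Betti realizations of motivic cohomology classes with supports. By the Hodge realization \cite{Hub00}, they define morphisms of mixed Hodge structures $\bbQ(-j)\to H^{2j}_\Gamma(X\times\bbP^N)$. Cap products and pushforwards are such morphisms too, which proves (1).

Since $\Phi$ preserves $\Hom$ complexes, it preserves $\chi$, and
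\[
\langle(\Phi^Ha)^\vee,\Phi_*u\rangle=\langle a^\vee,u\rangle.
\]
Up to the involution $\vee$, the map $\Phi^H$ is thus the inverse transpose of $\Phi_*$, and (2) follows.
\end{proof}

By a \emph{column} we mean a set of indices $(k+2i;a+i,b+i)$, $i\in\mathbb Z$.

\begin{corollary}\label{corcolumns}
The sum of the mixed Hodge numbers over any column is the same for $X$ and $Y$.
\end{corollary}

\section{Partners without $K$-trivial surfaces}

In this section we prove Theorem~\ref{thmA}. We assume throughout that
\begin{equation}\label{eqcurves}
\dim\Gamma^3(z)\leq1\qquad\text{for all }z\in X\sqcup Y.
\end{equation}
If there are no $K$-trivial surfaces, this holds by Lemma~\ref{lemsupport}(4). In the relative setting of Theorem~\ref{thmA} it holds because chains stay in the fibers over one point of $B$.

We first prove a relation between transfers, and then use it to invert $\phi_0$. Both lemmas below remain valid with $X$ and $Y$ exchanged.

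\begin{lemma}\label{lemrelation}
\begin{enumerate}
\item A transfer of degree greater than two supported on $\Gamma$ is zero.
\item Let $\alpha$ be a transfer of degree zero from $X$ to $X$ supported on $\Gamma^2$, and let $e(\alpha)$ be the scalar by which it acts on $H_0(X)=\bbQ$. Let $\beta$ be a transfer of degree two from $X$ to $Y$ supported on $\Gamma$. Then, on $H_*(X)$,
\[
\beta\alpha=e(\alpha)\beta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p:Z\to X$ is proper with fibers of dimension at most one. Then $p_*\bbQ_Z$ lies in degrees at most two. Hence $H^{-k}(Z\to X)=0$ for $k>2$, which proves (1), and
\[
H^{-2}(Z\to X)=\Hom(R^2p_*\bbQ_Z,\bbQ_X).
\]
A morphism of sheaves is determined by its stalks. By proper base change, a transfer of degree two supported on $Z$ is therefore determined by the images of the point classes $[x]$ in $H_2(Z(x))$.

We apply this to $\beta\alpha$ and $\beta$, both regarded as supported on $\Gamma^3$. The set $\Gamma^2(x)$ is connected and contains $x$, so
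\[
\alpha[x]=e(\alpha)[x]\quad\text{in }H_0(\Gamma^2(x)).
\]
Applying $\beta$ gives $\beta\alpha[x]=e(\alpha)\beta[x]$ in $H_2(\Gamma^3(x))$. This proves (2).
\end{proof}

\begin{lemma}\label{lemtwist}
There is a line bundle $M$ on $Y$ with $\chi(Y,M\otimes\Phi(\cO_x))\ne0$.
\end{lemma}

\begin{proof}
The complex $G=\Phi(\cO_x)$ is supported in dimension at most one. For every perfect complex $H$ on $Y$, d\'evissage and Riemann--Roch on curves give
\[
\chi(Y,H\otimes G)=\chi(Y,\det H\otimes G)+(\rk H-1)\,\chi(Y,G).
\]
For $H=\Phi(\cO_X)^\vee$, the left-hand side is $\chi(X,\cO_x)=1$. So either $M=\det H$ or $M=\cO_Y$ works.
\end{proof}

\begin{theorem}\label{thmmiddle}
Assume \eqref{eqcurves}. After composing $\Phi$ with tensor products by suitable line bundles on $X$ and $Y$, the map $\phi_0:H_k(X)\to H_k(Y)$ is an isomorphism of mixed Hodge structures for every $k$.
\end{theorem}

\begin{proof}
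Put
\[
r=\chi(Y,\Phi(\cO_x)),\qquad r'=\chi(X,\Phi^{-1}(\cO_y)).
\]
Twisting by a line bundle on $Y$ does not change $r'$, twisting on $X$ does not change $r$, and neither changes $\Gamma$. By Lemma~\ref{lemtwist} we may therefore assume that $rr'\ne0$.

Write $\Phi_*^{-1}=\sum_j\psi_{2j}$ as in Proposition~\ref{proptransfer}. By Lemma~\ref{lemrelation}(1), $\phi_{2j}=\psi_{2j}=0$ for $j>1$. The degree-zero parts of the identities $\Phi_*^{-1}\Phi_*=\id$ and $\Phi_*\Phi_*^{-1}=\id$ are then
\begin{align}
\psi_0\phi_0+\psi_{-2}\phi_2+\psi_2\phi_{-2}&=\id,\label{eqone}\\
\phi_0\psi_0+\phi_{-2}\psi_2+\phi_2\psi_{-2}&=\id.\label{eqtwo}
\end{align}
We have $e(\psi_0\phi_0)=rr'$. Since $\psi_{-2}$ vanishes on $H_0(Y)$, equation \eqref{eqtwo} gives $e(\phi_{-2}\psi_2)=1-rr'$. Lemma~\ref{lemrelation}(2) now yields
\begin{equation}\label{eqquadratic}
\phi_2\psi_0\phi_0=rr'\,\phi_2,\qquad
\psi_2\phi_{-2}\psi_2=(1-rr')\,\psi_2.
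\end{equation}

Suppose that $\phi_0u=0$. The first identity in \eqref{eqquadratic} gives $\phi_2u=0$, so $u=\psi_2\phi_{-2}u$ by \eqref{eqone}. The second identity then gives
\[
u=\psi_2\phi_{-2}\psi_2\phi_{-2}u=(1-rr')\,\psi_2\phi_{-2}u=(1-rr')\,u.
\]
Hence $u=0$, and $\phi_0$ is injective. By symmetry $\psi_0$ is injective as well, so $\phi_0$ is bijective in each degree. It is a morphism of mixed Hodge structures by Proposition~\ref{proptransfer}, and thus an isomorphism.
\end{proof}

Passing to duals proves Theorem~\ref{thmA}.

\section{Calabi--Yau fibrations and partners of general type}

From now on, $X$ and $Y$ are normal. By Lemma~\ref{lemsupport}(2) they have the same dimension $n$.

In the first subsection, we take the quotient by chains in $\Gamma$ over a dense open subset. In the second, we compare Hodge--Deligne polynomials when this quotient is birational. The third subsection proves Theorem~\ref{thmB}.

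\subsection{The quotient by chains}

We use Campana's theorem in the form \cite[Theorem~IV.4.16]{Kol96}. Given a proper family of connected closed subsets of a normal proper variety, there is a proper morphism, defined on a dense open subset, whose fibers are equivalence classes for the relation generated by the family.

For smooth varieties and their canonical fibrations, statements related to the following one appear in \cite{Tod06,LO22}.

\begin{prop}\label{propfibration}
There are a smooth connected affine variety $S$ and flat surjective Calabi--Yau fibrations $f:X^\circ\to S$ and $g:Y^\circ\to S$ on $X$ and $Y$, with normal fibers of a common dimension $d$. They satisfy
\[
p^{-1}(X^\circ)=q^{-1}(Y^\circ)\subset X^\circ\times_SY^\circ,
\]
and $\Phi$ induces an $S$-linear equivalence $\Perf(X^\circ)\simeq\Perf(Y^\circ)$.
\end{prop}

\begin{proof}
Apply Campana's theorem to the family $\{\Gamma(y)\}_{y\in Y}$ to obtain $f:X^\circ\to S$. Each $\Gamma(y)$ either lies in one fiber of $f$ or misses $X^\circ$. Thus $Y^\circ:=Y\setminus\Gamma(X\setminus X^\circ)$ is a dense open subset with $q^{-1}(Y^\circ)=p^{-1}(X^\circ)$.

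The reduced image of $q^{-1}(Y^\circ)$ in $Y^\circ\times S$ is proper and bijective over $Y^\circ$. Since $Y$ is normal, it is the graph of a morphism $g$. We have $gq=fp$, so $g$ is proper with connected fibers.

Shrink $S$ so that it is smooth and affine, $f$ and $g$ are flat with normal fibers, and every fiber of $f$ meets $X_\reg$. Then $X^\circ$ and $Y^\circ$ are Gorenstein by Lemma~\ref{lemsupport}(2). A fiber of $f$ or $g$ is a countable union of sets $\Gamma^m(x)$, so every irreducible curve in it lies in one of them. The fibers are therefore $K$-trivial by Lemma~\ref{lemsupport}(4).

The functor $\Phi$ matches the perfect complexes supported on $X\setminus X^\circ$ with those supported on $Y\setminus Y^\circ$. Thomason's localization theorem gives an equivalence $\Phi^\circ:\Perf(X^\circ)\to\Perf(Y^\circ)$.

An $S$-linear structure on a category is a map of $E_2$-algebras from $\cO(S)$ to its Hochschild cochains. For our two categories, Hochschild cohomology vanishes in negative degrees and equals $\cO(S)$ in degree zero. Such a map is thus determined by the ring homomorphism it induces in degree zero. So $\Phi^\circ$ is linear with respect to some automorphism $\sigma$ of $\cO(S)$.

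Let $b\in\cO(S)$, and let $x\in X_\reg$ lie over $s\in S$. Then $b-b(s)$ kills $\cO_x$, so $\sigma(b)-b(s)$ kills the nonzero complex $\Phi(\cO_x)$, which is supported over $s$. Hence $\sigma(b)(s)=b(s)$ for all $s$, and $\sigma=\id$.
\end{proof}

\subsection{Hodge--Deligne polynomials}

Assume that $d=0$ and that $X$ and $Y$ have canonical singularities. Then $f$ and $g$ are isomorphisms, and $\Gamma$ contains the graph of a birational map. Choose a common projective resolution $\pi_X:W\to X$, $\pi_Y:W\to Y$ of this map.

Since $\omega_X$ need not be invertible, we pull it back as in \cite{dFH09}. After further blowups, the local sections of $\omega_X$ and of $\omega_Y$ generate invertible sheaves of rational $n$-forms on $W$. We write these as $\omega_W(-\Delta_X)$ and $\omega_W(-\Delta_Y)$.

The divisor $\Delta_X$ is integral and $\pi_X$-exceptional. It equals the discrepancy divisor over the Gorenstein locus. Everywhere it is at least the discrepancy divisor, because $\omega_X^{\otimes m}$ maps to $\cO_X(mK_X)$. In particular it is effective. The same statements hold for $\Delta_Y$.

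\begin{lemma}\label{lemcrepant}
We have $\Delta_X=\Delta_Y$.
\end{lemma}

\begin{proof}
Let $C\subset W$ be a general complete intersection of $n-1$ very ample divisors. Since $X$ is Cohen--Macaulay, $\omega_X^\bullet=\omega_X[n]$, and
\[
t\bigl((\pi_X|_C)^*\omega_X^\bullet\bigr)=\omega_W(-\Delta_X)|_C.
\]
The same holds for $Y$. By Lemma~\ref{lemsupport}(3), the divisor $D=\Delta_Y-\Delta_X$ has degree zero on all such curves. Their classes span the space of curves modulo numerical equivalence, so $D\equiv0$.

As $\pi_{X*}D=\pi_{X*}\Delta_Y$ is effective, the negativity lemma \cite[Lemma~3.39]{KM98} shows that $D$ is effective. Hence $D=0$.
\end{proof}

We may assume that the exceptional loci lie in a simple normal crossings divisor $\bigcup_jD_j$, and that the preimages of $\Sing X$ and $\Sing Y$ are unions of its components. Write $\Delta_X=\Delta_Y=\sum a_jD_j$. For a set of indices $J$, let $D_J^\circ$ be the set of points lying on exactly those $D_j$ with $j\in J$.

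Denote by $E(Z)=\sum(-1)^kh^{a,b}(H^k_c(Z))\,u^av^b$ the Hodge--Deligne polynomial, and put
\[
I=\sum_JE(D_J^\circ)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j+1}-1}.
\]
Let $I_X$ be the part of this sum coming from strata over $\Sing X$, and define $I_Y$ likewise. The stringy $E$-function does not depend on the resolution \cite{Bat98}. Applied to the smooth varieties $X_\reg$ and $Y_\reg$, this gives
\[
E(X_\reg)+I_X=I=E(Y_\reg)+I_Y.
\]
Consequently,
\begin{equation}\label{eqE}
E(X)-E(Y)=\bigl(E(\Sing X)-I_X\bigr)-\bigl(E(\Sing Y)-I_Y\bigr).
\end{equation}

\subsection{Hypersurface and terminal singularities}

Under the hypotheses of Theorem~\ref{thmB} we have $d=0$, so \eqref{eqE} holds.

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
The equivalence identifies the idempotent-completed singularity categories $\Sg(X)$ and $\Sg(Y)$. For isolated singularities,
\[
\Sg(X)\simeq\prod_{x\in\Sing X}\Sg(\widehat\cO_{X,x})
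\]
by \cite{Orl11}. Hua--Keller \cite[Theorem~5.9]{HK24} prove two facts about a complete isolated hypersurface singularity. The zeroth Hochschild cohomology of its dg singularity category is the Tjurina algebra, and this category together with the dimension determines the ring.

The Tjurina algebra is local, so the factors above are indecomposable. We obtain a bijection $\Sing X\to\Sing Y$ which preserves completed local rings. Corresponding points have a common \'etale neighborhood by Artin approximation.

Since $X$ is Gorenstein, $I_X$ is the sum of the local stringy $E$-functions of its singular points. These are independent of the resolution and can be computed on \'etale neighborhoods. Thus $I_X=I_Y$, and \eqref{eqE} gives $E(X)=E(Y)$.

The link of an isolated hypersurface singularity is $(n-2)$-connected \cite{Mil68}. The cone of $\bbQ_X\to IC_X[-n]$ is therefore a skyscraper sheaf in degree $n-1$. So for $k\ne n$, the group $H^k(X)$ embeds in $IH^k(X)$ and is pure. The same holds for $Y$.

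For $a+b<n$, it follows that $h_n^{a,b}$ is the only possibly nonzero entry of its column. These numbers agree for $X$ and $Y$ by Corollary~\ref{corcolumns}. The remaining numbers are the $h_{a+b}^{a,b}$, and they can now be read from the coefficients of $u^av^b$ in $E(X)=E(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
Every $D_j$ lying over $\Sing X$ has positive discrepancy, so the integer $a_j$ is at least one. Each term of $I_X$ is thus the product of a polynomial of degree at most $n-1$ in $u$ and a rational function of degree at most $-1$ in $u$. Also, $\dim\Sing X\leq n-2$. The same holds for $Y$. By \eqref{eqE}, the polynomial $E(X)-E(Y)$ has degree at most $n-2$ in $u$.

A projective rational homology manifold has pure cohomology, and its Hodge numbers satisfy
\[
h^{a,b}=h^{b,a}=h^{n-a,n-b}.
\]
So $h^{a,b}(X)=h^{a,b}(Y)$ unless $2\leq a,b\leq n-2$. For $n\leq5$, each column contains at most one remaining number up to these symmetries, and Corollary~\ref{corcolumns} finishes the proof.

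For $n=6$, the columns determine $h^{4,2}$, $h^{3,2}$ and $2h^{2,2}+h^{3,3}$. The topological signature $\sum(-1)^bh^{a,b}$ is the same for $X$ and $Y$ by \cite[Proposition~7.6 and Subsection~8.3]{Kon26}. It determines $2h^{2,2}-h^{3,3}$, and hence both numbers.
\end{proof}

\section{Normal threefolds}

In this section, $X$ and $Y$ are normal threefolds. We first recover the numbers $h_k^{0,b}$. We then reduce Theorem~\ref{thmC} to the invariance of the irregularity of a resolution, which we prove in the two required cases.

Let $\wt X\to X$ be a projective resolution, and put
\[
q(X)=h_1^{1,0}(X),\qquad \wt q(X)=h^{1,0}(\wt X).
\]
The top weight quotient $\Gr^W_kH^k(X)$ embeds in $H^k(\wt X)$ and in $IH^k(X)$, compatibly with the intersection pairings \cite{Del,Web04}. We denote its Hodge components by $H^{a,b}(X)$, where $a+b=k$. The index pairing descends to these quotients, since $\td_*(X)$ is algebraic.

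Normality gives $H^1(X)\subset H^1(\wt X)$. The exceptional divisors are independent in $H^2(\wt X)$, so
\[
H_5(X)=H^1(X_\reg)=IH^1(X)=H^1(\wt X).
\]
Thus $H^5(X)=H^5(\wt X)$ is pure, and $h_5^{3,2}(X)=\wt q(X)$.

\subsection{The numbers $h_k^{0,b}$}

We adapt the argument given for smooth varieties in \cite{Abu17}.

\begin{lemma}\label{lemrank}
There is a line bundle $M$ on $Y$ such that $\Phi^{-1}(M)$ has nonzero rank.
\end{lemma}

\begin{proof}
Take $x\in X_\reg$, and write $\ch(\Phi(\cO_x))^\vee=v_0+v_1+v_2+v_3$ with $v_i\in H^{2i}(Y)$. For a perfect complex $H$ on $Y$,
\[
\lambda(H):=-\rk\Phi^{-1}(H)=\chi(\Phi(\cO_x),H)=\Bigl\langle\sum_iv_i\smile\ch(H),\td_*(Y)\Bigr\rangle.
\]
Suppose that $\lambda$ vanishes on line bundles. It is a polynomial in their first Chern classes. The cubic term gives $v_0=0$, and the quadratic term then gives $v_1D_1D_2=0$ for all Cartier divisors $D_1,D_2$.

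Since $v_1$ is itself the class of a Cartier divisor, it is numerically trivial by the Hodge index theorem. Hence $\lambda(H)$ is a linear function of $\rk H$ and $c_1(H)$. Thus
\[
\lambda(H)=\lambda(\det H)+(\rk H-1)\lambda(\cO_Y)=0
\]
for all $H$. This fails for $H=\Phi(\cO_X)$.
\end{proof}

\begin{prop}\label{propbottom}
We have $h_k^{0,b}(X)=h_k^{0,b}(Y)$ for all $k$ and $b$.
\end{prop}

\begin{proof}
Put $G=\Phi^{-1}(M)$, with $M$ as in Lemma~\ref{lemrank}. The map
\[
\rho:H^k(X,\cO_X)\xrightarrow{\,a\mapsto a\cdot\id_G\,}\Ext^k(G,G)\xrightarrow{\ \Phi\ }\Ext^k(M,M)=H^k(Y,\cO_Y)
\]
is injective, because the trace of $a\cdot\id_G$ is $\rk(G)\,a$. By symmetry the source and target have the same dimension, so $\rho$ is bijective.

Write $\bar a$ for the image of $a$ under the Du Bois surjection $H^k(X,\cO_X)\to\Gr_F^0H^k(X,\bbC)$. By \cite[Theorem~1.2, Corollary~5.5, and the proof of Corollary~5.7]{Kon26}, the comparison
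\[
\HH_{-k}(X)\longrightarrow\HH_{\mathrm{DB},-k}(X)=\bigoplus_j\Gr_F^jH^{2j+k}(X,\bbC)
\]
intertwines the action of $\Phi$ with $\Gr_F\Phi^H$. This comparison is multiplicative, so it sends the Hochschild class of $a\cdot\id_G$ to $\bar a\smile\ch(G)$. Therefore
\begin{equation}\label{eqtrace}
(\Gr_F\Phi^H)\bigl(\bar a\smile\ch(G)\bigr)=\overline{\rho(a)}\smile\ch(M).
\end{equation}

Define $\theta:H^k(X)\to H^k(Y)$ by sending $w$ to the component of degree $k$ of $\Phi^H(w\smile\ch(G))$. It is a morphism of mixed Hodge structures by Proposition~\ref{proptransfer}. By \eqref{eqtrace}, $\Gr_F^0\theta$ sends $\bar a$ to $\overline{\rho(a)}$, so it is surjective. Hence $h_k^{0,b}(X)\geq h_k^{0,b}(Y)$, and symmetry gives equality.
\end{proof}

\begin{prop}\label{propreduction}
The mixed Hodge numbers of $X$ and $Y$ agree, except possibly $h_3^{2,1}$, $h_5^{3,2}$ and their conjugates. The sum $h_3^{2,1}+h_5^{3,2}$ is the same for both.
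\end{prop}

\begin{proof}
By Proposition~\ref{propbottom} and Hodge symmetry, we need only consider $a\geq b\geq1$. Since $H^5$ and $H^6$ are pure, each of $h_3^{1,1}$, $h_4^{1,1}$, $h_4^{2,1}$ and $h_4^{3,1}$ is the only such entry of its column. Corollary~\ref{corcolumns} determines these four numbers, as well as the sums $h_3^{2,1}+h_5^{3,2}$ and $h_2^{1,1}+h_4^{2,2}$.

Let $L$ be an ample class. The form $(\alpha,\beta)\mapsto\alpha\beta L$ on the real part of $IH^{1,1}(X)$ is nondegenerate with exactly one positive direction. It stays nondegenerate on $H^{1,1}(X)$, which contains $L$. So cup product embeds $H^{1,1}(X)$ in $H^{2,2}(X)^*$.

On $\bigoplus_jH^{j,j}(X)$, the pairing $\chi$ is block triangular, and its antidiagonal blocks are the cup product pairings up to sign. Its left radical therefore has dimension $h_4^{2,2}-h_2^{1,1}$. This difference is the same for $Y$ by Proposition~\ref{proptransfer}(2), which determines both numbers.
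\end{proof}

\subsection{The irregularity of a resolution}

Let $d$ be as in Proposition~\ref{propfibration}.

\begin{prop}\label{propfibered}
If $d\leq2$, then $\wt q(X)=\wt q(Y)$.
\end{prop}

\begin{proof}
Shrink $S$ so that $f$ is a topological fiber bundle and the induced family $\wt X^\circ\to S$ is smooth and resolves the fibers of $f$. Do the same for $Y$. Fix $s\in S$, put $\Pi=\pi_1(S,s)$, and let $F$, $\wt F$ and $F'$ be the fibers over $s$ of $X^\circ$, $\wt X^\circ$ and $Y^\circ$.

Degeneration of the Leray spectral sequence gives an exact sequence of mixed Hodge structures
\[
0\longrightarrow H^1(S)\longrightarrow H^1(\wt X^\circ)\longrightarrow H^1(\wt F)^\Pi\longrightarrow0.
\]
Taking $W_1$, we obtain
\begin{equation}\label{eqirregularity}
2\wt q(X)=\dim W_1H^1(S)+\dim H^1(\wt F)^\Pi.
\end{equation}

By base change, the $S$-linear equivalence gives $\Phi_s:\Perf(F)\simeq\Perf(F')$. The relative topological K-theory of $\Perf(X^\circ)$ over $S$ is $f_*\mathrm{KU}$ by \cite[Lemma~7.1]{Kon26}, and likewise for $Y^\circ$. By naturality under restriction to the fiber, $\Phi_s^H$ is the stalk of an isomorphism of local systems. Thus $H^{\mathrm{odd}}(F)$ and $H^{\mathrm{odd}}(F')$ are isomorphic as representations of $\Pi$, compatibly with the index pairings. For $d\leq1$ the fibers are smooth, and \eqref{eqirregularity} finishes the proof.

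For $d=2$, the surface $F$ is normal, so $H^1(F)\subset H^1(\wt F)$ and $H^3(F)=H^3(\wt F)$. The left radical $N$ of the index pairing on $H^{\mathrm{odd}}(F)$ is the kernel of the surjection $H^3(F)\to H^1(F)^*$. All these representations are semisimple \cite{Del}. Hence
\[
\dim H^{\mathrm{odd}}(F)^\Pi+\dim N^\Pi=2\dim H^3(F)^\Pi=2\dim H^1(\wt F)^\Pi.
\]
The left-hand side is the same for $F'$, and \eqref{eqirregularity} applies again.
\end{proof}

\begin{prop}\label{propfinite}
If $X$ has only finitely many non-rational singular points, then $\wt q(X)=\wt q(Y)$.
\end{prop}

\begin{proof}
We first bound $\wt q$ for an arbitrary normal threefold. On
\[
V=H^{1,0}\oplus H^{2,1}\oplus H^{3,2},
\]
consider the Hermitian part $h$ of the form $\pm\sqrt{-1}\,\chi(\alpha,\bar\beta)$. Here the bar denotes complex conjugation, and the sign is chosen to make $h$ positive on primitive classes of type $(2,1)$. By Proposition~\ref{proptransfer}(2), its nullity $n_0$ and negative index $n_-$ are the same for $X$ and $Y$.

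The form $h$ vanishes on pairs of classes whose degrees add up to more than six. On complementary degrees it is a nonzero multiple of the cup product pairing. Choose $U\subset H^{3,2}$ pairing perfectly with $H^{1,0}$. Since $U$ is isotropic, $H^{1,0}\oplus U$ has signature $(q,q)$. Its orthogonal complement is isometric to
\[
U^\perp/U=H^{2,1}\oplus(H^{3,2}/U),
\]
where the second summand lies in the radical. If $\nu_0$ and $\nu_-$ are the nullity and negative index on $H^{2,1}$, then
\[
n_0=\wt q-q+\nu_0,\qquad n_-=q+\nu_-.
\]
By the Hodge--Riemann relations, the form on the $(2,1)$-classes of a resolution is nondegenerate of negative index $\wt q$. So $\nu_0+\nu_-\leq\wt q$, and
\begin{equation}\label{eqsqueeze}
\tfrac12(n_0+n_-)\leq\wt q\leq n_0+q.
\end{equation}

Now use the hypothesis on $X$. At a general point of a curve in $\Sing X$, a transversal slice is a rational surface singularity, whose link is a rational homology sphere. The cone of $\bbQ_X\to IC_X[-3]$ is therefore supported on a finite set, in degrees at most two. Hence $H^3(X)\to IH^3(X)$ is surjective, and $H^{2,1}(X)=IH^{2,1}(X)$.

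The Hodge--Riemann relations on intersection cohomology then give $\nu_0=0$ and $\nu_-=\wt q(X)$. So both inequalities in \eqref{eqsqueeze} are equalities for $X$. Since $q(X)=q(Y)$ by Proposition~\ref{propbottom}, the inequalities for $Y$ read
\[
\wt q(X)\leq\wt q(Y)\leq\wt q(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The last assertion is Proposition~\ref{propreduction}. That proposition also shows that all mixed Hodge numbers agree when $\wt q(X)=\wt q(Y)$.

Suppose that $\wt q(X)\ne\wt q(Y)$. Then $d=3$ by Proposition~\ref{propfibered}. So $S$ is a point, $X^\circ=X$ and $Y^\circ=Y$, and both varieties are Gorenstein with numerically trivial canonical class. By Proposition~\ref{propfinite}, applied to $\Phi$ and to $\Phi^{-1}$, both have a curve of non-rational singularities.
\end{proof}

\begin{remark}
In the remaining case, the mixed Hodge numbers agree if and only if resolutions of $X$ and $Y$ have the same irregularity. Our argument gives only the common bounds \eqref{eqsqueeze} for these two irregularities.
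\end{remark}

\end{document}
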